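\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{sett}[thm]{Setting}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bQ}{\overline{\mathbb Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\Spec}{Spec}
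\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Lines in singular toric varieties]
{Lines in affine toric varieties singular in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliman showed that any two embeddings of $\A^1$ into the regular part of an
affine toric variety $Y$ of dimension at least 4 differ by an automorphism,
provided that $Y$ is simplicial and smooth in codimension 2. We show that over
$\bQ$ the second assumption can be dropped and the first one weakened. Over any
algebraically closed field of characteristic zero both can be dropped when $Y$
is a product of two toric varieties without torus factors. In particular,
uniqueness always holds after multiplication by $\A^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a normal affine toric variety of dimension $n$ without torus factors
over an algebraically closed field $\bk$ of characteristic zero. By a
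\emph{line} in $Y$ we mean a closed embedding $\A^1\hookrightarrow Y$ with image
in $Y_\reg$. Lines $\iota$ and $\iota'$ are \emph{equivalent} if
$\iota'=\alpha\circ\iota$ for some $\alpha\in\Aut(Y)$. We ask when all lines in
$Y$ are equivalent.

This is the case for $\A^2$ \cite{AM}, \cite{Su} and for $\A^n$ with $n\ge4$
\cite{Cr}, \cite{Je}; the same question for algebraic groups is treated in
\cite{FS}. Singular toric surfaces may contain inequivalent lines \cite{AZ}.
The work closest to ours is that of Kaliman \cite{Ka}, who proved that all lines
are equivalent if $n\ge4$ and $Y$ is simplicial and smooth in codimension 2.
Our purpose is to remove these two assumptions as far as we can.

Let $\sigma$ be the cone of $Y$, let $\rho_1,\dots,\rho_r$ be its rays and let
$D_1,\dots,D_r$ be the corresponding divisors. Denote by $\Gamma$ the graph on
$\{1,\dots,r\}$ in which $i\neq j$ are neighbors when
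$D_i\cap D_j\cap Y_\reg=\emptyset$, that is, when $\rho_i$ and $\rho_j$ do not
span a regular face of $\sigma$. For simplicial $Y$ the edges of $\Gamma$
correspond to the components of codimension 2 of the singular locus. We call a
proper face $\tau$ of $\sigma$ \emph{detached} if every ray outside $\tau$ has no
neighbors among the rays of $\tau$ and lies in a common proper face with $\tau$.

\begin{thm}\label{int.t1}
Let $n\ge4$. All lines in $Y$ are equivalent in each of the following cases.
\begin{enumerate}
\item[(a)] $\bk=\bQ$ and $Y$ is simplicial. More generally, $\bk=\bQ$ and
$\dim D_i\cap D_j\ge2$ for all $i,j$.
\item[(b)] $Y$ is a product of two affine toric varieties of positive dimension.
\item[(c)] Every ray of $\sigma$ lies in a detached face.
\end{enumerate}
\end{thm}

No condition is imposed on the singularities in (a) or (b). By base change, (a)
applies over any $\bk$ to the lines defined over $\bQ$. Case (b) covers
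$X\times\A^1$ for \emph{every} affine toric variety $X$ of dimension at least 3
without torus factors. Case (c) holds whenever $\Gamma$ has no edges, whether or
not $Y$ is simplicial, so it contains Kaliman's theorem. It also holds if $Y$ is
simplicial and each connected component of $\Gamma$ has at most $n-2$ vertices,
for instance if the singular locus has at most $n-3$ components of codimension 2.

The main theorem of \cite{Ka} concerns infinitesimal neighborhoods in $\A^n/G$
with $G\subset\SL_n(\bk)$, where $Y_\reg$ carries a volume form. It extends to
the same three cases.

\begin{thm}\label{int.t2}
Let $Y$ be as in Theorem \ref{int.t1} and let $Y_\reg$ carry a volume form. Let
$C$ and $C'$ be the images of two lines in $Y$. Then every isomorphism between
their $k$th infinitesimal neighborhoods that has a nonzero constant Jacobian, in
the sense of \cite[Definition 7.4]{Ka}, is induced by an automorphism of $Y$.
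\end{thm}

We do not settle the question for all $Y$ with $n\ge4$. In particular, we do not
know whether (a) holds over $\mathbb C$; see Remark \ref{fin.r1}.

The automorphisms used in \cite{Ka} are products of elements of root subgroups.
These no longer suffice once $Y$ is singular in codimension 2 (Example
\ref{fin.e1}). We use automorphisms similar to Nagata's \cite{Na}. They come from
a division lemma (Lemma \ref{par.l1}), which rests on the known principle that an
automorphism identical on a divisor lifts to affine modifications along it
\cite{KZ}. For (a) we also use Quillen's patching argument \cite{Qu}, which was
applied to polynomial automorphisms in \cite{BCW}, the Mennicke symbols of Bass,
Milnor and Serre \cite{BMS}, and the vanishing of $K_2(\bQ)$. Comaximal ideals and
results of \cite{BMS} were used for a different extension problem in \cite{KaUd}.

Section 2 fixes notation and Section 3 puts lines in general position. In Section
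4 we solve the problem for automorphisms that may depend on the coordinate of the
line. Section 5 turns such automorphisms into automorphisms of $Y$ and deals with
detached faces. Section 6 deals with $\bk=\bQ$. The two theorems are proved in
Section 7.

\section{Affine toric varieties: preliminaries}

We refer to \cite{CLS} for toric geometry and use the following notation.

\begin{itemize}
\item[--] $R=\bk[t]$.
\item[--] $M$ is the character lattice, and $\rho_i$ also denotes the primitive
vector on its ray.
\item[--] $\bk[x_1,\dots,x_r]$ is the Cox ring, graded by the class group. Its
part of degree zero is $\bk[Y]$, and $\chi^m=\prod x_i^{\langle m,\rho_i\rangle}$
for $m\in M$. The quotient morphism is $\pi:\A^r\to Y$.
\item[--] $Y^\circ\subset Y_\reg$ is the union of the torus orbits of codimension
at most 1. Its preimage in $\A^r$ consists of the points with at most one zero
coordinate.
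\item[--] For $J\subset\{1,\dots,r\}$, $\tau_J$ is the smallest face containing
the $\rho_j$ with $j\in J$, and $A_J=\bk[\tau_J^\perp\cap\sigma^\vee\cap M]$ is the
algebra of those elements of $\bk[Y]$ that do not involve the $x_j$ with $j\in J$.
\item[--] $\kappa_J:Y\to\Spec A_J$ is the induced morphism, and
$n_J=\dim A_J=\dim\bigcap_{j\in J}D_j$. We write $A_i$, $A_{ij}$, $n_{ij}$ and so
on when $J$ has one or two elements.
\end{itemize}

Every line has the form $\pi\circ P$ with $P=(p_1,\dots,p_r)\in R^r$
\cite[Corollary 4.4]{Ka}. We write $P\sim P'$ if a graded automorphism of $\A^r$
takes $P$ to $P'$. Such an automorphism descends to $Y$.

Let $A_J(P)\subset R$ be the image of $A_J$ under $x_i\mapsto p_i$, and let
$\fc_J(P)$ be its conductor, the largest ideal of $R$ contained in it. By
Nakayama's lemma, $\fc_J(P)$ does not vanish at $t_0\in\A^1$ if and only if
$A_J(P)$ separates $t_0$ from every other point and contains a polynomial with
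nonzero derivative at $t_0$.

A Demazure root of $\rho_i$ is an element $e\in M$ with
$\langle e,\rho_i\rangle=-1$ and $\langle e,\rho_j\rangle\ge0$ for $j\ne i$. Then
$x_i\chi^e$ is a monomial that does not involve $x_i$. Suppose that $e\in M$
satisfies these conditions for the rays of a face $\tau\ni\rho_i$. Adding a large
multiple of a lattice point in the relative interior of
$\tau^\perp\cap\sigma^\vee$, we obtain a root with the same values on $\tau$ and
with large values on all other rays. Taking $\tau=\rho_i$, we fix roots $e_i$ with
$\langle e_i,\rho_j\rangle\ge2$ for all $j\ne i$. Let $\nu$ be the largest of the
numbers $\langle e_i,\rho_j\rangle$.

\begin{lem}\label{pre.l1}
Let the entries of $P\in R^r$ be nonzero and pairwise coprime, and let
$A_i(P)=R$. Let $P'$ be obtained by adding to $p_i$ a multiple of
$\prod_jp_j^\nu$, where $j$ runs over the neighbors of $i$ in $\Gamma$. Then
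$P\sim P'$.
\end{lem}

\begin{proof}
For $f\in A_i$ and a root $e$ of $\rho_i$, the substitution
$x_i\mapsto x_i+fx_i\chi^e$ is a graded automorphism. Hence we may add to $p_i$
any element of the ideal generated by the polynomials $(x_i\chi^e)(P)$. Using
$e_i$ we see that this ideal contains $\prod_{j\ne i}p_j^\nu$. If $j\neq i$ is not
a neighbor of $i$, then $\rho_i$ and $\rho_j$ span a regular face, so there is a
root with $\langle e,\rho_j\rangle=0$. Therefore the ideal is coprime to $p_j$.
\end{proof}

\section{General position}

In this section $n\ge4$ and $n_{ij}\ge1$ for all $i,j$.

\begin{defi}
A tuple $P\in R^r$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] its entries are nonconstant and pairwise coprime;
\item[(ii)] $A_i(P)=R$ for every $i$;
\item[(iii)] $\fc_{ij}(P)$ is coprime to $p_ip_j$ whenever $i\ne j$ and
$n_{ij}\ge2$.
\end{enumerate}
\end{defi}

The next lemma is a variant of \cite[Lemma 7.1]{Ka}.

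\begin{lem}\label{gen.l1}
Every line $\iota$ is equivalent to $\pi\circ P$ for some admissible $P$.
\end{lem}

\begin{proof}
The group $\SAut(Y)$ generated by the one-parameter unipotent subgroups is
transitive on $Y_\reg$, on pairs of distinct points of $Y_\reg$, and on nonzero
tangent vectors to $Y_\reg$ \cite{AKuZ}, \cite{AFKKZ}. By the transversality
theorem \cite[Theorem 1.15]{AFKKZ} there is a product $\mathcal A$ of such
subgroups with the following property: in each of these three spaces, the
translate of a subvariety by a general $\alpha\in\mathcal A$ misses a given
subvariety whose codimension exceeds its dimension. This remains true if more
factors are added to $\mathcal A$; see \cite[Proposition 2.8]{Ka}.

For general $\alpha$, the image of $\alpha\circ\iota$ thus lies in $Y^\circ$. By
2-transitivity we may assume that for each $j$ some member of $\mathcal A$ makes
the line meet $D_j$ without lying in it. Then the preimage of $D_j$ in
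$\mathcal A\times\A^1$ is a divisor that dominates $\mathcal A$, so
$\alpha\circ\iota$ meets $D_j$. This gives (i) for a lift $P$ of
$\alpha\circ\iota$.

The morphism $\kappa_J$ maps the open orbit of $Y$ onto an orbit of dimension
$n_J$, and the open orbit of $D_j$ onto an orbit of dimension $n_{J\cup\{j\}}$.
Let $O,O'\subset Y^\circ$ be orbits. The pairs $(y,y')\in O\times O'$ with
$\kappa_J(y)=\kappa_J(y')$, if there are any, form a set of codimension
\[
\codim O+\codim O'+\dim\kappa_J(O)
\]
in $Y\times Y$. The tangent vectors at points of $O$ that are killed by
$d\kappa_J$ form a set of codimension at least $\codim O+\dim\kappa_J(O)$ in
$TY^\circ$. If $J=\{i\}$, these codimensions are at least 3 and 2 respectively,
because $n_i\ge3$ and $n_{ij}\ge1$. The same bounds hold if $J=\{i,j\}$,
$n_{ij}\ge2$ and $O\subset D_i\cup D_j$. Pairs of distinct points of the line form
a surface, and its velocity vectors form a curve. For general $\alpha$ they miss
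all these sets, which gives (ii) and (iii).
\end{proof}

\begin{lem}\label{gen.l2}
Let $n_J\ge2$ and $\rho_l\notin\tau_J$, and put
$L=\{j\ne l:\rho_j\notin\tau_J\}$. Fix nonconstant pairwise coprime polynomials
$p_j$, $j\in L$, and a point $t_0$ at which none of them vanishes. Consider the
following condition on $p_l$: neither $p_l$ nor $\fc_J(P)$ vanishes at $t_0$.
This condition is open in every finite-dimensional subspace of $R$. It is
satisfied by some member of each residue class modulo any power of
$\prod_{j\in L}p_j$.
\end{lem}

\begin{proof}
Choose $0\ne m\in\tau_J^\perp\cap M$ with $\langle m,\rho_l\rangle=0$. Then
$\chi^m$ is a ratio of monomials of $A_J$, and $\chi^m(P)$ is a nonconstant
rational function independent of $p_l$. Suppose that $p_l(t_0)\ne0$ and that
$A_J(P)$ does not separate $t_1$ from $t_0$. Then no $p_j$ with $j\in L$ vanishes
at $t_1$, and $\chi^m(P)$ has the same value at $t_0$ and $t_1$. So $t_1$ lies in
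a finite set $\Sigma$ that is independent of $p_l$ and contains no zeros of these
$p_j$. Our condition is therefore an intersection of finitely many open ones.

Let $\chi\in A_J$ be a monomial involving $x_l$. Within a given residue class we
can prescribe the 1-jets of $p_l$ at $t_0$ and on $\Sigma$. Hence we can make
$\chi(P)$ separate $t_0$ from the rest of $\Sigma$, with nonzero value and
derivative at $t_0$.
\end{proof}

\begin{lem}\label{gen.l3}
Let $n_{ij}\ge2$ for all $i,j$. Suppose that $P\sim P'$ for any admissible $P$
and $P'$ that differ in one entry. Then all lines in $Y$ are equivalent.
\end{lem}

\begin{proof}
Let $P$ be admissible and let $p_l$ vary in a finite-dimensional subspace of $R$.
We claim that admissibility is an open condition. This is clear for (i). In (ii)
we may assume $i\ne l$. Then $A_i(P)$ always contains the fixed nonzero ideal
$\fc_{il}(P)$, and surjectivity onto $R/\fc_{il}(P)$ is open. In (iii), either
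$\rho_l\in\tau_{ij}$ and $\fc_{ij}(P)$ does not vary, or Lemma \ref{gen.l2} applies
at each zero of $p_ip_j$.

Given two admissible tuples, we can therefore replace their first entries by the
same general polynomial of large degree, then their second entries, and so on,
keeping both admissible. They end up equal. Now use Lemma \ref{gen.l1}.
\end{proof}

\section{Automorphisms depending on a parameter}

\begin{nota}\label{par.n1}
Take variables $x_1,\dots,x_q$ with $q\ge2$ and monomials
$\mu_i=\prod_{j\ne i}x_j^{a_{ij}}$ with all $a_{ij}\ge2$. Let $\Lambda$ be the
monoid of Laurent monomials generated by the $\mu_i/x_i$. Each
$\lambda\in\Lambda\setminus\{1\}$ has positive total degree, and also positive
degree in each pair of variables. For a $\bk$-algebra $A$, let $\cG(A)$ be the set
of automorphisms $g=(g_1,\dots,g_q)$ of $\A^q_A$ of the form
\[
g_i=x_i+\sum_{\lambda\in\Lambda\setminus\{1\}}c_{i,\lambda}\,x_i\lambda,
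\qquad c_{i,\lambda}\in A,
\]
where only polynomial terms $x_i\lambda$ occur.
\end{nota}

This form is preserved by composition. It is preserved by inversion too, since
$g^{-1}$ is the limit of the iteration $h\mapsto\id-(g-\id)\circ h$ in formal power
series. So $\cG(A)$ is a group. It contains the automorphisms
$\varepsilon_i(a):x_i\mapsto x_i+a\mu_i$ for $a\in A$. Its elements preserve the
ideals $(x_i,x_j)$, so $\cG(R)$ acts on the tuples of pairwise coprime polynomials.

If $\theta:\Lambda\to A$ is a homomorphism of multiplicative monoids, then
multiplying each $c_{i,\lambda}$ by $\theta(\lambda)$ commutes with composition.
It thus defines an endomorphism $g\mapsto g^\theta$ of $\cG(A)$. Conjugation by an
invertible diagonal matrix is of this kind. For $\theta(\lambda)=s^{\deg\lambda}$
with $s\in A$ we write $g^{(s)}$. Then $g^{(0)}=\id$ and $g^{(1)}=g$.

For $Q,Q'\in A^q$ we write $Q\approx Q'$ if they lie in one $\cG(A)$-orbit, and we
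call $Q$ \emph{trivial} if $Q\approx\one=(1,\dots,1)$. Both notions are preserved
by base change.

\begin{lem}[Division]\label{par.l1}
Let $A=A_0[s]$ and $Q\in A^q$. If the tuple $\tilde Q$ obtained by multiplying one
entry of $Q$ by $s$ is trivial, then so is $Q$.
\end{lem}

\begin{proof}
Let $\delta$ be the diagonal matrix that multiplies the given entry by $s$. Write
$\tilde Q=g\one$ and let $g_0\in\cG(A_0)$ be the value of $g$ at $s=0$. The tuple
$\tilde Q_0=g_0\one$ is trivial. Its given entry is zero, so
$\delta\tilde Q_0=\tilde Q_0$. The element $h=gg_0^{-1}$ has the form
$x\mapsto x+s\,u(x)$, and hence
\[
\delta^{-1}h\delta:\ x\mapsto x+s\,\delta^{-1}u(\delta x)
\]
has coefficients in $A$. The same holds for $h^{-1}$. Thus
$\delta^{-1}h\delta\in\cG(A)$, and it takes $\tilde Q_0$ to
$\delta^{-1}\tilde Q=Q$.
\end{proof}

\begin{thm}\label{par.t1}
Every tuple $Q=(p_1,\dots,p_q)$ of nonzero pairwise coprime elements of $R$ is
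trivial.
\end{thm}

\begin{proof}
We use induction on the number of entries different from 1. Let $p_i\ne1$. Since
$p_i$ is coprime to $\mu_i(Q)\ne0$, there is a monic $z\in R$ with
$zp_i=1+a\mu_i(Q)$ for some $a\in R$. By induction, the tuple with $1$ in place of
$p_i$ is trivial. Applying $\varepsilon_i(a)$, so is the tuple with $zp_i$ in
place of $p_i$. Lemma \ref{par.l1} with $A_0=\bk$ now removes the factors
$s=t-t_0$ of $z$ one at a time.
\end{proof}

\section{Detached faces}

\begin{sett}\label{det.s1}
Let $J$ be either a pair of indices or the set of all rays of a face of dimension
at least 2. We choose data as in Notation \ref{par.n1} for the variables $x_j$,
$j\in J$. In the first case put $e_i'=e_i$. In the second, choose a complement to
$\tau_J^\perp\cap M$ in $M$ and let $e_i'$ be the projection of $e_i$ to it. Put
$a_{ij}=\langle e_i',\rho_j\rangle$ for distinct $i,j\in J$. In both cases an
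element of the lattice spanned by the $e_i'$, $i\in J$, is determined by its
values on the $\rho_j$, $j\in J$. So there is a homomorphism $\omega$ from
$\Lambda$ to the Laurent monomials in the remaining variables such that each
$\lambda\,\omega(\lambda)$ is a character $\chi^m$. Only variables $x_l$ with
$\rho_l\notin\tau_J$ occur in $\omega(\lambda)$ with negative exponents.

We write elements of $R^r$ as $(Q,P^*)$ with $Q\in R^J$, and we fix a tuple
$P^*=(p_l)_{l\notin J}$ of nonzero polynomials. Put $A=A_J$ and denote evaluation
at $P^*$ by a bar. Assume that the conductor of $\bar A$ in $R$ is generated by
some $c\ne0$. Choose $f_0,f_l\in A$ with $\bar f_0=c$ and $\bar f_l=cp_l$ for
$l\notin J$. Choose a monomial $\chi\in A$ divisible by every $x_l$ with
$\rho_l\notin\tau_J$. Put
\[
f=\chi f_0\prod_{l\notin J}f_l,\qquad F=\bar f .
\]
Then $F$ is a multiple of $c\prod_{l\notin J}p_l$ and has the same zeros. Since
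$FR\subset\bar A$,
\begin{equation}\label{det.eq1}
\text{every element of $F^NR$ lifts to $f^{N-1}A$}\qquad(N\ge0).
\end{equation}
\end{sett}

\begin{lem}\label{det.l1}
For every $\Delta$ there is $N$ with the following property. If $g\in\cG(A)$ is
congruent to $\id$ modulo $f^N$, and $g$ and $g^{-1}$ have degree at most $\Delta$,
then $(Q,P^*)\sim(\bar gQ,P^*)$ for all $Q\in R^J$.
\end{lem}

\begin{proof}
Let $S=\bk[x_l:l\notin J]\supset A$. Define $\theta:\Lambda\to S_f$ by substituting
$x_lf_0/f_l$ for $x_l$ in $\omega(\lambda)$. Then $\lambda\theta(\lambda)$ has
degree zero in the grading by the class group, and $\overline{\theta(\lambda)}=1$.
Only finitely many monomials $x_i\lambda$ have degree at most $\Delta$, so
$g^\theta\in\cG(S)$ if $N$ is large. This is a graded automorphism of $\A^r$, and
it takes $(Q,P^*)$ to $(\bar gQ,P^*)$.
\end{proof}

\begin{cor}\label{det.c1}
Let $g\in\cG(R[s])$, where $s=(s_0,\dots,s_k)$. There is $N$ such that
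$(g(u)Q,P^*)\sim(g(v)Q,P^*)$ for all $Q\in R^J$ and all $u,v\in R^{k+1}$ with
$u\equiv v\bmod F^N$.
\end{cor}

\begin{proof}
The element $g(s+s')g(s)^{-1}\in\cG(\bk[t,s,s'])$ is the identity at $s'=0$. Using
\eqref{det.eq1}, substitute for $t$ and $s$ lifts of $t$ and $u$ to $f^{-1}A$, and
for $s'$ a lift of $v-u$ to $f^{N-1}A$. If $N$ is large in terms of $g$, the result
satisfies the assumptions of Lemma \ref{det.l1}.
\end{proof}

\begin{prop}\label{det.p1}
Let $J$ be the set of rays of a detached face. If $P=(Q,P^*)$ and $P'=(Q',P^*)$
are admissible, then $P\sim P'$.
\end{prop}

\begin{proof}
If $J$ has one element, this follows from Lemma \ref{pre.l1}. So assume $1,2\in J$.
By Theorem \ref{par.t1}, $Q'=gQ$ for some $g\in\cG(R)$. For
$u=(u_0,u_1,u_2)\in R^3$ put
\[
Q_u=\varepsilon_2(u_2)\,\varepsilon_1(u_1)\,g^{(u_0)}Q,\qquad P_u=(Q_u,P^*).
\]
Call $u$ \emph{good} if the entries of $P_u$ are nonzero and pairwise coprime and
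$A_l(P_u)=R$ for all $l\notin J$. The triples $(0,0,0)$ and $(1,0,0)$ give $P$ and
$P'$, so they are good.

\emph{Step 1. Let $u$ be good, and let $V\subset R$ be a finite-dimensional
subspace containing $h$ and $th$ for some $h\ne0$. Then a general $v\in u+V^3$ is
good.}

The entries of $Q_v$ are always pairwise coprime. Being coprime to the entries of
$P^*$ is an open condition, and it implies that they are nonzero. Fix $l\notin J$.
Since the face is detached, $A_{J\cup\{l\}}$ contains a nonconstant monomial. Its
value $\phi\in A_l(P_v)$ is nonconstant and independent of $v$. Hence
$A_l(P_v)\ne R$ only if $\kappa_l\circ\pi\circ P_v$ ramifies at a critical point
of $\phi$, or identifies two points $t_1\ne t_2$ with $\phi(t_1)=\phi(t_2)$. For a
given point or pair this is a closed condition on $v$, and it fails for $v=u$.
There are finitely many critical points, and the pairs form a set of dimension at
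most 1. So it is enough to show that for all but finitely many pairs the condition
has codimension at least 2.

Discard the pairs that contain a zero of $hp_1\cdots p_r$. For any other pair the
affine map $v\mapsto(v(t_1),v(t_2))\in\bk^3\times\bk^3$ is surjective. For $j=1,2$
let $Z_j$ be the set of those $s=(s_0,s_1,s_2)\in\bk^3$ for which $Q_s(t_j)$ or
$Q_{(s_0,0,0)}(t_j)$ has a zero entry. It is closed and does not contain 0, so
$Z_1\times Z_2$ has codimension at least 2. If $s\notin Z_1$, then $s_1$ and $s_2$
are determined by $s_0$ and the first two entries of $Q_s(t_1)$. These two entries
are in turn determined, up to finitely many choices, by $s_0$ and
$\kappa_l\pi P_s(t_1)$, because the three extremal rays $\rho_1,\rho_2,\rho_l$ are
linearly independent. So the pairs $(s,s')$ with $s\notin Z_1$ and
$\kappa_l\pi P_s(t_1)=\kappa_l\pi P_{s'}(t_2)$ form a set of codimension at least
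2. The case $s'\notin Z_2$ is symmetric.

\emph{Step 2. For every $t_0\in\A^1$ there is $h\in R$ with $h(t_0)\ne0$ such that
$P_u\sim P_v$ whenever $u$ and $v$ are good and $u\equiv v\bmod h$.}

Choose $l\notin J$ so that no entry of $P^*$ other than $p_l$ vanishes at $t_0$.
We have $n_J>n_{J\cup\{l\}}\ge1$. By Lemma \ref{gen.l2} we can change $p_l$ modulo
$\prod_{j\notin J\cup\{l\}}p_j^\nu$ so that the resulting tuple $P^{**}$ fits
Setting \ref{det.s1} with $F(t_0)\ne0$. Since $l$ has no neighbors in $J$, Lemma
\ref{pre.l1} gives $P_u\sim(Q_u,P^{**})$ for every good $u$. Now Corollary
\ref{det.c1} for $P^{**}$ proves the claim with $h=F^N$.

\emph{Step 3.} Choose nonzero multiples $h_1,\dots,h_k$ of polynomials from Step 2
with $\sum h_j=1$. Let $V_j$ be the span of $h_j$ and $th_j$, and let $V=\sum V_j$.
Both $(0,0,0)$ and $(1,0,0)$ lie in $V^3$; let $u$ be either of them. By Step 1,
for general $w_j\in V_j^3$ all the partial sums $u+w_1+\dots+w_j$ are good. By
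Step 2, $P_u\sim P_v$ for a general $v\in V^3$. Therefore $P\sim P'$.
\end{proof}

\section{Mennicke symbols}

In this section $q=2$, and elements of $A^2$ are viewed as columns. A column is
unimodular if its entries generate the unit ideal. For $v\in A^2$ and $\xi\in A$
consider the transvection
\[
T(v,\xi):\ Q\mapsto Q+\xi\det(v,Q)\,v .
\]
The elementary matrices $E_{12}(\xi)$ and $E_{21}(\xi)$ are transvections. We have
$T(av,\xi)=T(v,a^2\xi)$, and $UT(v,\xi)U^{-1}=T(Uv,\xi)$ for $U\in\SL_2(A)$. So the
transvections generate a normal subgroup $\cT(A)$ of $\SL_2(A)$. We begin with
Quillen's patching argument.

\begin{lem}\label{men.l1}
Let $A$ be a domain, let $f_1,f_2\in A$ be nonzero and comaximal, and let
$Q(s)\in A[s]^2$. If $Q(s)\approx Q(0)$ over $A_{f_i}[s]$ for $i=1,2$, then
$Q(1)\approx Q(0)$ over $A$.
\end{lem}

\begin{proof}
Write $Q(s)=g_i(s)Q(0)$. For large $N$ the element $g_i(s+f_i^Ns')g_i(s)^{-1}$ lies
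in $\cG(A[s,s'])$, and it takes $Q(s)$ to $Q(s+f_i^Ns')$. If
$c_1f_1^N+c_2f_2^N=1$, then $Q(0)\approx Q(c_1f_1^N)\approx Q(1)$.
\end{proof}

\begin{lem}\label{men.l2}
If $Q\in A^2$ is unimodular and $T\in\cT(A)$, then $TQ\approx Q$.
\end{lem}

\begin{proof}
Let $T$ be a transvection. By base change we may assume that $Q=(y_1,y_2)$ is the
first column of the generic matrix over $\bk[\SL_2]$, and that $A$ is obtained
from this ring by adjoining the parameters of $T$. We apply Lemma \ref{men.l1}
with $f_i=y_i$.

First let $T=E_{21}(\xi)$ and $Q(s)=(y_1,y_2+s\xi y_1)$. Over $A_{y_1}[s]$ this
column is obtained from $Q(0)$ by some $\varepsilon_2(a)$. Over $A_{y_2}[s]$ we
divide the second entry by $y_2$, which is allowed because diagonal matrices
normalize $\cG$. It then suffices to show that $(y,1+\eta y)$ is trivial over
$\bk[y,\eta]$. By Theorem \ref{par.t1}, $(t,1+t)$ is trivial over $\bk[t]$. Hence
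$(\eta y,1+\eta y)$ is trivial, and Lemma \ref{par.l1} removes $\eta$ from the
first entry. The case of $E_{12}(\xi)$ is symmetric.

Now let $T=T(v,\xi)$ and $Q(s)=T(v,s\xi)Q$. Over $A_{y_i}$ we have $Q=U(1,0)$,
where $U$ is a product of elementary matrices. By the first part,
$Q(s)\approx T(U^{-1}v,s\xi)(1,0)$. So it suffices to show that
\[
T\bigl((\alpha,\beta),\eta\bigr)(1,0)=(1-\eta\alpha\beta,\,-\eta\beta^2)
\]
is trivial over $\bk[\alpha,\beta,\eta]$. Elementary matrices take
$(1-\eta\alpha\beta,-\eta\alpha^2\beta^2)$ to $(1-\eta\alpha\beta,-\alpha\beta)$,
then to $(1,-\alpha\beta)$, and then to $\one$. So this column is trivial, and we
apply Lemma \ref{par.l1} twice with $s=\alpha$.
\end{proof}

Let $Z_0\subset\A^5$ be the hypersurface $ad-\beta^4bc=1$. Over $Z_0$ consider the
matrices
\[
B_0=\begin{pmatrix}a&1\\ \beta^4bc&d\end{pmatrix},\quad
B_1=\begin{pmatrix}a&\beta^2\\ \beta^2bc&d\end{pmatrix},\quad
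B_2=\begin{pmatrix}a&b\\ \beta^4c&d\end{pmatrix},\quad
B_3=\begin{pmatrix}a&\beta^2b\\ \beta^2c&d\end{pmatrix},
\]
and put $B=B_1^{-1}B_3B_2^{-1}$.

\begin{lem}\label{men.l3}
For every point of $Z_0(A)$, every $U\in\SL_2(A)$ and every unimodular $Q\in A^2$
we have $UBU^{-1}Q\approx Q$.
\end{lem}

\begin{proof}
We may assume $A=\bk[Z_0\times\SL_2\times\SL_2]$. The matrix
$\gamma=B_0^{-1}B_2E_{12}(d-bd)$ is congruent to 1 modulo $\beta^4$. Put
\[
H(s)=E_{21}(s\beta^{-1}-s)\,E_{12}(s)\,E_{21}(s\beta-s)\,E_{12}(-s\beta^{-1}).
\]
Then $H(0)=1$, $H(1)=\mathrm{diag}(\beta,\beta^{-1})$, and $\beta^2H(s)^{\pm1}$ has
polynomial entries. Hence $K(s)=H(s)\gamma H(s)^{-1}\gamma^{-1}$ lies in
$\SL_2(A[s])$. Conjugation by $H(1)$ takes $B_0$ to $B_1$ and $B_2$ to $B_3$, and
$B_0=E_{21}(d-1)E_{12}(1)E_{21}(a-1)$. Therefore $K(1)\equiv B$ modulo $\cT(A)$.

Let $\gamma_{11}$ be the upper left entry of $\gamma$; it is comaximal with
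$\beta$. By Lemmas \ref{men.l1} and \ref{men.l2}, applied to $UK(s)U^{-1}Q$, it is
enough to show that $K(s)$ lies in $\cT(A_\beta[s])$ and in
$\cT(A_{\gamma_{11}}[s])$. The first holds because $H(s)$ lies in this normal
subgroup. For the second, note that $T_0=T((1,1),1-\gamma_{11})$ has the same upper
left entry as $\gamma$. So $\gamma=E_{21}(\xi_1)T_0E_{12}(\xi_2)$ with
$\xi_1,\xi_2\in\beta^4A_{\gamma_{11}}$. All three factors have the form
$T(v,\beta^4\xi)$, and
\[
H(s)\,T(v,\beta^4\xi)\,H(s)^{-1}=T(\beta^2H(s)v,\xi)\in\cT(A_{\gamma_{11}}[s]).
\qedhere
\]
\end{proof}

\begin{nota}\label{men.n1}
Let $Z=Z_0\times\SL_2\times\A^1$, with points $z=((a,b,c,d,\beta),V,\xi)$ and base
point $o=((1,0,0,1,0),1,0)$. Let $W=\A^1\times\SL_2\times\SL_2$, with points
$w=(\eta,U,U')$. Put
\[
\Phi(z,w)=U\,B\,[E_{21}(\eta),V]\,E_{21}(\xi)\,U^{-1}.
\]
The commutator is a product of two transvections. By Lemmas \ref{men.l2} and
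\ref{men.l3} there is $\mathbf g\in\cG(\bk[Z\times W])$ that takes the first column
$Q$ of $U'$ to $\Phi(z,w)Q$. Since $\Phi(o,w)=1$, we may replace $\mathbf g$ by
$\mathbf g(z,w)\mathbf g(o,w)^{-1}$ and assume that $\mathbf g(o,w)=\id$.
\end{nota}

The point of the next lemma is that the one family $\Phi$ serves for all ideals.

\begin{lem}\label{men.l4}
Let $\bk=\bQ$ and let $I$ be a nonzero proper ideal of $R$. The matrices
$\Phi(z,w)$ with $z\in Z(R)$, $z\equiv o\bmod I$ and $w\in W(R)$ generate the
congruence subgroup $\SL_2(R,I)$.
\end{lem}

\begin{proof}
These matrices generate a normal subgroup $\cN$ of $\SL_2(R)$ contained in
$\SL_2(R,I)$. It contains $E_{21}(\xi)$ and $E_{12}(\xi)$ for $\xi\in I$. A coprime
pair $(a,b)\equiv(1,0)\bmod I$ is the first row of some $V\in\SL_2(R,I)$, and $V$
is unique up to a left factor $E_{21}(\xi)$ with $\xi\in I$. Let $[a,b]$ be the
class of $V$ in $\SL_2(R,I)/\cN$. We claim that this is a Mennicke symbol, that is,
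\begin{enumerate}
\item[(MS1)] $[1,0]=1$, and $[a,b+\xi a]=[a,b]=[a+\eta b,b]$ for $\xi\in I$ and
$\eta\in R$;
\item[(MS2)] $[a,b'b]=[a,b']\,[a,b]$.
\end{enumerate}
For (MS1), use the matrices $VE_{12}(\xi)$ and $E_{21}(-\eta)VE_{21}(\eta)$. In
(MS2), $b'$ is a unit of $R/(a)$ and hence a square there. Since $I+(a)=R$, there
is $\beta\in I$ with $\beta^2\equiv b'\bmod aI$, and there are $c\in I$ and $d\in R$
with $ad-\beta^4bc=1$. The corresponding matrix $B$ lies in $\cN$, so
$[a,\beta^2b]=[a,\beta^2][a,b]$. Together with (MS1) this gives (MS2).

For an ideal $I$ of a Dedekind ring $R$, every Mennicke symbol factors through a
homomorphism from $\SK_1(R,I)$ \cite[Theorem 4.1]{BMS}. So it remains to see that
$\SK_1(R,I)=0$. Since $\SK_1(R)=0$, this group is a quotient of $K_2(R/I)$
\cite[\S6]{Mi}. The ring $R/I$ is a product of rings $\bQ[t]/(t^e)$. Every absolute
K\"ahler 1-form of such a ring is exact, so its $K_2$ equals $K_2(\bQ)$ by Bloch's
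description of relative $K_2$ as 1-forms modulo exact forms \cite{Bl}. Finally,
$K_2(\bQ)$ is torsion \cite{Ga} and uniquely divisible \cite{BT}, hence zero.
\end{proof}

\begin{prop}\label{men.p1}
Let $\bk=\bQ$. In Setting \ref{det.s1}, let $J$ be a pair and let $F$ be
nonconstant. There is $N$ such that $(Q,P^*)\sim(Q',P^*)$ for all unimodular
$Q,Q'\in R^2$ with $Q\equiv Q'\bmod F^N$.
\end{prop}

\begin{proof}
Let $\Delta$ bound the degrees of $\mathbf g^{\pm1}$, and let $N_0$ be the exponent
given by Lemma \ref{det.l1} for $\Delta^3$. Put $I=F^NR$, with $N$ to be chosen.
Unimodular columns that are congruent modulo $I$ lie in one orbit of $\SL_2(R,I)$.
By Lemmas \ref{men.l4} and \ref{det.l1} it is thus enough to prove the following.
If $z\in Z(R)$, $z\equiv o\bmod I$ and $w\in W(R)$, then $\mathbf g(z,w)=\bar g$
for some $g\in\cG(A)$ such that $g\equiv\id\bmod f^{N_0}$ and $g^{\pm1}$ have
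degree at most $\Delta^3$.

We first lift $\mathbf g(z,w)$ near $f=0$. Let $A'$ and $R'$ be the localizations
of $A$ and $R$ at $1+fA$. The elements of $1+F^2R$ are invertible in $R'$, so $R'$
is semilocal. Hence every matrix in $\SL_2(R')$ is a product of four elementary
ones. By \eqref{det.eq1}, $w$ lifts to a point $\tilde w\in W(A'_f)$ with
coordinates in $f^{-4}A'$. Next, $z$ lifts to a point $\tilde z\in Z(A')$ congruent
to $o$ modulo $f^{N-1}$. Indeed, lift all coordinates except $d$ and the lower
right entry of $V$ by \eqref{det.eq1}, and solve the two equations of $Z$ for the
remaining ones. Since $\mathbf g(o,\cdot)=\id$, we can choose $N$ independently of
$z$ and $w$ so that $g_1=\mathbf g(\tilde z,\tilde w)$ lies in $\cG(A')$ and is
congruent to $\id$ modulo $f^{N_0}$. The same then holds over $A_h$ for some
$h\in1+fA$.

Away from $f=0$ we substitute a lift of $t$ into $\mathbf g(z,w)\in\cG(\bk[t])$.
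This gives $g_2\in\cG(A_f)$ with $\bar g_2=\bar g_1=\mathbf g(z,w)$. Now choose
$\xi\in A$ with $\xi\equiv1\bmod h^k$ and $\xi\equiv0\bmod f^k$. For large $k$,
both $g_1(g_1^{(\xi)})^{-1}$ and $g_2^{(\xi)}$ lie in $\cG(A)$ and are congruent to
$\id$ modulo $f^{N_0}$. Their product $g=g_1(g_1^{(\xi)})^{-1}g_2^{(\xi)}$ has the
required properties.
\end{proof}

\begin{cor}\label{men.c1}
Let $\bk=\bQ$, $n\geq 4$ and $n_{ij}\ge2$ for all $i,j$. If admissible tuples $P$
and $P'$ differ in one entry, then $P\sim P'$.
\end{cor}

\begin{proof}
Let $p_i$ and $p_i'$ be the entries that differ. We change the $i$th entry of $P$
once for each $j\ne i$, keeping it coprime to all the others. Let $p$ be its
current value. Take $F$ and $N\ge\nu$ as in Proposition \ref{men.p1} for
$J=\{i,j\}$. They do not depend on $p$, and $F$ is coprime to $p_j$ by
admissibility. So we may replace $p$ by a polynomial congruent to $p$ modulo $F^N$
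and to $p_i'$ modulo $p_j^\nu$. This does not affect the residues modulo $p_l^\nu$
for $l\ne i,j$. At the end, the $i$th entry is congruent to $p_i'$ modulo
$\prod_{j\ne i}p_j^\nu$, and Lemma \ref{pre.l1} applies.
\end{proof}

\section{Lines in affine toric varieties}

\begin{proof}[Proof of Theorem \ref{int.t1}]
Case (a) follows from Corollary \ref{men.c1} and Lemma \ref{gen.l3}. For
simplicial $Y$ the assumption holds because $n_{ij}=n-2$ for $i\neq j$.

In case (c), any two rays either lie in a detached face or span a two-dimensional
face. Both kinds of faces have codimension at least 2, so $n_{ij}\ge2$. Now apply
Proposition \ref{det.p1} and Lemma \ref{gen.l3}.

In case (b), if both factors have dimension at least 2, then their cones are
detached faces and (c) applies. Otherwise $Y=X\times\A^1$, with $x_r$ the
coordinate on $\A^1$. Then $n_{ij}\ge1$ for all $i,j$, so by Lemma \ref{gen.l1} we
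need only consider admissible tuples $P$. The vertex $r$ has no neighbors in
$\Gamma$, so by Lemma \ref{pre.l1} we may replace $p_r$ by $t$. Use Notation
\ref{par.n1} with $q=r-1$ and $\mu_i=x_i\chi^{e_i}$, where the roots $e_i$ are
chosen for $X$. Then $\cG(\bk[x_r])$ consists of graded automorphisms of $\A^r$,
and Theorem \ref{par.t1} gives $P\sim(1,\dots,1,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int.t2}]
We follow the proof of \cite[Corollary 7.5]{Ka}. Every automorphism of $Y$
multiplies the volume form by a constant, its Jacobian, and the torus realizes all
nonzero constants. Each automorphism used in the proof of Theorem \ref{int.t1} is
joined to the identity by a family over $\A^1$, built from flows and from the
families $g^{(s)}$. So it has Jacobian 1.

Compose the given isomorphism first with an element of the torus and then with an
automorphism from Theorem \ref{int.t1}. We may thus assume that it has Jacobian 1,
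that $C'=C$, and that it is the identity on $C$. For a smooth polynomial curve in
a smooth flexible quasi-affine variety of dimension at least 4, every such
automorphism of the $k$th infinitesimal neighborhood extends to the variety; see
\cite{Ud} and \cite[Theorem 6.6]{KaUd}. This applies to $Y_\reg$ by \cite{AKuZ},
and automorphisms of $Y_\reg$ extend to $Y$ by normality.
\end{proof}

\begin{exa}\label{fin.e1}
Let $Y=\{uv=w^3\}\times\A^{n-2}$ with $n\ge4$, where $u=x_1^3$, $v=x_2^3$ and
$w=x_1x_2$. The lines given by
\[
P_d=(t^d,\ t^d+1,\ t,\ 0,\dots,0),\qquad d\ge1,
\]
are all equivalent by Theorem \ref{int.t1}(b). However, they are pairwise
inequivalent under the group generated by the torus and the root subgroups.

Indeed, an element of a root subgroup either leaves the pair $(p_1,p_2)$
unchanged, or adds to one of its entries a multiple of the square of the other.
After merging consecutive steps of the same kind and deleting trivial ones, we
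obtain a sequence of steps that alternate between the two entries. Start from
$P_d$. By induction, after each step the entry just changed has at least twice the
degree of the other. So the two degrees never become equal again. The torus
normalizes the root subgroups and does not change degrees.
\end{exa}

\begin{rem}\label{fin.r1}
The assumption $\bk=\bQ$ is used only through the equality $\SK_1(R,I)=0$ in Lemma
\ref{men.l4}, which fails for suitable $I$ over every larger algebraically closed
field. Over such fields Theorem \ref{int.t1} says nothing about the simplicial
varieties that are not products and whose graph $\Gamma$ has a component with at
least $n-1$ vertices. An example is the hypersurface $u_1u_2u_3u_4=w^3$ over
$\mathbb C$. Over $\bQ$ the remaining varieties are those that are not products and
have two toric divisors meeting in dimension at most 1.
\end{rem}

\end{document}
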